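\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\TSP}{\mathrm{TSP}}

\title{Light Spanners for Snowflake Metrics by Shortcutting a Tour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gottlieb and Solomon proved that the net-tree spanner of the $\alpha$-snowflake of a metric of doubling dimension $d$ has lightness $\eps^{-O(d/\alpha)}/(1-\alpha)$. We give a half-page proof from first principles. In a snowflake, deleting a point from a tour shortens the tour by at least $1-\alpha$ times the distance from that point to the remaining points. If points are deleted from the finest net to the coarsest, each saving pays for the spanner edges of the deleted point, and the savings add up to the length of the tour.
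\end{abstract}

\section{Introduction}

Let $(X,\delta)$ be a metric space with $n\ge2$ points, scaled to have minimum distance $1$. Let $d$ be its doubling dimension, so every closed ball is covered by at most $2^d$ closed balls of half the radius. Since $n\ge 2$, we have $d\ge1$. For $0<\alpha<1$, the \emph{$\alpha$-snowflake} of $\delta$ is the metric $\rho=\delta^\alpha$. Lengths are measured in $\rho$ unless stated otherwise.

We write $w(H)$ for the total edge length of a graph $H$ on $X$, and $\MST$ and $\TSP$ for the lengths of a minimum spanning tree and of a shortest closed tour of $X$. Walking around the tree and skipping repeated points gives $\TSP\le2\,\MST$. The \emph{lightness} of $H$ is $w(H)/\MST$. The graph is a \emph{$(1+\eps)$-spanner} if any two points $x,y$ are joined in it by a path of length at most $(1+\eps)\rho(x,y)$.

A \emph{net hierarchy} is a sequence $X=N_0\supseteq N_1\supseteq\cdots$ such that
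\begin{itemize}
\item distinct points of $N_i$ are at distance at least $2^i$, and
\item every point of $N_i$ is within distance $2^{i+1}$ of a point of $N_{i+1}$.
\end{itemize}
One is obtained by repeatedly taking maximal separated subsets. Let $N_\ell=\{o\}$ be the first net with a single point. Given $\gamma\ge2$, let $E_i$ be the set of pairs of distinct points of $N_i$ at distance at most $\gamma2^i$. The \emph{net-tree spanner} \cite{GGN,CGMZ} is the graph $H$ with edge set $E_0\cup\dots\cup E_{\ell-1}$.

We prove the main theorem of Gottlieb and Solomon \cite[Theorem~3.7]{GS}, with explicit constants.

\begin{theorem}\label{thm:main}
For every net hierarchy of $(X,\delta^\alpha)$ and every $\gamma\ge2$,
\[
w(H)\ \le\ \frac{4^{d+1}\,\gamma^{1+d/\alpha}}{1-\alpha}\cdot\MST .
\]
If $\eps>0$ and $\gamma\ge4+16/\eps$, then $H$ is a $(1+\eps)$-spanner. In particular, for $\eps\le1/2$ and $\gamma=\Theta(1/\eps)$, the net-tree spanner has lightness $\eps^{-O(d/\alpha)}/(1-\alpha)$.
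\end{theorem}

\paragraph{Previous proofs.}
Gottlieb and Solomon give two proofs that doubling snowflakes have light spanners. The first embeds the snowflake in $\ell_\infty$ and invokes the Euclidean light spanner theorem; its bound is exponentially weaker. The second \cite[Sections~3.2--3.3]{GS} gives the asymptotic bound above. It selects pivots along a Hamiltonian path at every scale, joins them into a reweighted auxiliary graph, and compares pivots with net points. It then spreads the weight of each auxiliary edge over the path edges in proportion to their $\delta$-lengths, and bounds the load on each path edge by splitting the scales into two ranges. This is the simplest earlier proof that we know.

Light spanners were later found in every metric of doubling dimension $D$. Gottlieb \cite{G} obtained lightness $(D/\eps)^{O(D)}$, and Filtser and Solomon \cite{FS} transferred this bound to the greedy spanner. Borradaile, Le and Wulff-Nilsen \cite{BLW} improved it to $\eps^{-O(D)}$. For fixed $D$, the framework of Le and Solomon \cite{LS} gives $\tilde O(\eps^{-(D+1)})$, which is optimal up to logarithmic factors \cite{La}. These results give light spanners for snowflakes without the factor $1/(1-\alpha)$, but they rest on much longer decomposition or clustering arguments. The recent short lightness analysis in \cite{BCF} uses \cite{BLW} as a black box. Moreover, all these upper bounds concern other graphs: without snowflaking, the net-tree spanner has lightness $\Omega(\log n)$ already for equally spaced points on a line.

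\paragraph{What is new.}
Our contribution is the proof of the weight bound. A single telescoping sum, Lemma~\ref{lem:tour}, replaces the pivots, the auxiliary graph and the load analysis. The lemma involves no nets, scales or dimension. It holds for every ordering of the points, and its constant against $\TSP$ is best possible for each $\alpha$.

The two ingredients are known. Inequality~\eqref{eq:save} below is the \emph{small rough angle} property of snowflakes. It was observed by Le Donne, Rajala and Walsberg \cite{LRW}, named by Zolotov \cite{Z}, and given its sharp constant by Durand-Cartagena and Tyson \cite{DT}. Writing the length of a tour as a sum of insertion costs is classical \cite{RSL}. To our knowledge, the two have not previously been combined to bound the weight of a spanner.

Section~\ref{sec:weight} is the whole proof of the weight bound. Section~\ref{sec:stretch} recalls the standard stretch argument. The appendix recovers the logarithmic hop-diameter that \cite{GS} obtains as a corollary. None of our proofs relies on a cited result.

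\section{The weight bound}\label{sec:weight}

\begin{lemma}\label{lem:tour}
Let $x_1,\dots,x_n$ be any ordering of $X$, and let $r_k=\min_{j<k}\rho(x_k,x_j)$ for $k\ge2$. Then
\[
\sum_{k=2}^n r_k\ \le\ \frac{\TSP}{2-2^\alpha}\ \le\ \frac{2\,\MST}{1-\alpha}.
\]
\end{lemma}

\begin{proof}
For $0<a\le b$, concavity gives $(a+b)^\alpha-b^\alpha\le(2a)^\alpha-a^\alpha$, that is, $a^\alpha+b^\alpha-(a+b)^\alpha\ge(2-2^\alpha)a^\alpha$. By the triangle inequality for $\delta$, it follows that for all $u,v\ne x$,
\begin{equation}\label{eq:save}
\rho(u,x)+\rho(x,v)-\rho(u,v)\ \ge\ (2-2^\alpha)\min\{\rho(u,x),\rho(x,v)\}.
\end{equation}
Take a shortest tour and delete $x_n,x_{n-1},\dots,x_2$ in turn, each time joining the two neighbours $u,v$ of the deleted point. (In the last step $u=v=x_1$.) When $x_k$ is deleted, its neighbours are among $x_1,\dots,x_{k-1}$, so by \eqref{eq:save} the tour gets shorter by at least $(2-2^\alpha)r_k$. The total decrease is $\TSP$, which proves the first inequality. The second follows from $2^\alpha\le1+\alpha$ and $\TSP\le2\,\MST$.
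\end{proof}

\begin{proof}[Proof of the weight bound in Theorem~\ref{thm:main}]
Let $h(x)$ be the largest $i\le\ell$ with $x\in N_i$, and order $X$ by nonincreasing $h$, so that $o$ comes first. A point $x\ne o$ and all its predecessors lie in $N_{h(x)}$, so $x$ is at distance at least $2^{h(x)}$ from each of them. Lemma~\ref{lem:tour} gives
\begin{equation}\label{eq:S}
S:=\sum_{x\ne o}2^{h(x)}\ \le\ \frac{2\,\MST}{1-\alpha}.
\end{equation}

The usual packing argument shows that a point has at most $K=4^d\gamma^{d/\alpha}$ neighbours in $E_i$. Indeed, in the metric $\delta$ these neighbours are at least $s=2^{i/\alpha}$ apart and lie in a ball of radius $\gamma^{1/\alpha}s$. Halving the radius $\lfloor\log_2(4\gamma^{1/\alpha})\rfloor$ times covers this ball by at most $K$ balls of radius less than $s/2$, each containing at most one neighbour.

Every edge of $E_i$ has length at most $\gamma2^i$ and has an endpoint $x\ne o$ with $h(x)\ge i$. Therefore
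\[
w(H)\ \le\ \sum_{x\ne o}\ \sum_{i=0}^{h(x)}K\gamma2^i\ \le\ 2K\gamma S\ \le\ \frac{4^{d+1}\gamma^{1+d/\alpha}}{1-\alpha}\cdot\MST.\qedhere
\]
\end{proof}

Since $d\ge1$, the numerator is at most $(4\gamma)^{2d/\alpha}$. This gives the last sentence of the theorem.

\section{The stretch}\label{sec:stretch}

This argument is standard \cite{GGN,CGMZ} and works in every metric.

Give each $x\ne o$ a parent in $N_{h(x)+1}$ at distance at most $2^{h(x)+1}$. Since $\gamma\ge2$, the edge from $x$ to its parent is in $E_{h(x)}$. These edges form a tree $T\subseteq H$ rooted at $o$, in which $h$ strictly increases towards the root. For $0\le i\le\ell$, let $x^{(i)}$ be the first point of $N_i$ on the tree path from $x$ to $o$. Then
\begin{equation}\label{eq:climb}
\text{the tree path from $x$ to $x^{(i)}$ has length at most }\sum_{j=0}^{i-1}2^{j+1}<2^{i+1}.
\end{equation}
Hence, for any $x\ne y$, the distances $\rho(x^{(i)},y^{(i)})$ and $\rho(x,y)$ differ by at most $2^{i+2}$.

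Let $i$ be least with $\rho(x^{(i)},y^{(i)})\le\gamma2^i$. It exists because $x^{(\ell)}=y^{(\ell)}=o$. The points $x^{(i)}$ and $y^{(i)}$ are equal or adjacent in $H$. If $i=0$, then $xy$ is an edge of $H$. Otherwise, minimality and $\gamma\ge4+16/\eps$ give
\[
\rho(x,y)\ >\ \gamma2^{i-1}-2^{i+1}\ \ge\ 2^{i+3}/\eps .
\]
The walk that climbs from $x$ to $x^{(i)}$, crosses to $y^{(i)}$ and descends to $y$ has length at most
\[
2^{i+1}+\bigl(\rho(x,y)+2^{i+2}\bigr)+2^{i+1}\ =\ \rho(x,y)+2^{i+3}\ \le\ (1+\eps)\rho(x,y).
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Remarks}

\paragraph{The constant $1/(2-2^\alpha)$ is sharp.}
Let $X=\{0,1,\dots,2^m-1\}$ with $\delta(x,y)=|x-y|$. List $0$ first, and then the odd multiples of $2^j$ for $j=m-1,\dots,0$. Each of the $2^{m-1-j}$ odd multiples of $2^j$ has $r_k=2^{j\alpha}$, so
\[
\sum_k r_k=\sum_{j=0}^{m-1}2^{m-1-j}\,2^{j\alpha}=\frac{2^m-2^{m\alpha}}{2-2^\alpha}.
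\]
Visiting the points from left to right gives $\TSP\le2^m+2^{m\alpha}$. Thus $\sum_k r_k/\TSP\to1/(2-2^\alpha)$ as $m\to\infty$.

\paragraph{The applications in \cite{GS}.}
The quantity bounded in \cite{GS} is the sum of net radii $\tilde R=\sum_{0\le i<\lceil\log_2\Delta\rceil}2^i|N_i|$, where $\Delta\le\MST$ is the diameter of $(X,\rho)$. The point $o$ contributes at most $2\Delta$ to this sum, and the other points contribute at most $2S$. So \eqref{eq:S} also gives $\tilde R\le6\,\MST/(1-\alpha)$. The corollaries in \cite{GS} on bounded degree, fault tolerance and the travelling salesman problem in snowflakes come from inserting the lightness bound into constructions from other papers. Our proof can be substituted there without change, and we do not reprove those constructions.

\appendix
\section{Logarithmic hop-diameter}

\begin{corollary}\label{cor:hops}
Let $\gamma\ge4+16/\eps$. One can add to $H$ edges of total length at most $36\,\MST/(1-\alpha)$ so that any two points $x,y$ are joined by a path of length at most $(1+\eps)\rho(x,y)$ with at most $12\log_2n+1$ edges.
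\end{corollary}

As in \cite{CLNS}, we shortcut the tree $T$. We use a version of the bounded-degree tree shortcutting of Solomon and Elkin \cite{SE}, and include a proof.

\begin{lemma}\label{lem:tree}
To any rooted tree on $n$ vertices one can add ancestor--descendant edges, at most three at each vertex, so that every vertex reaches each of its ancestors in at most $6\log_2n$ upward steps.
\end{lemma}

\begin{proof}
We recursively process a tree $Q$ with root $r$ and one marked vertex $b$, initially arbitrary. Let $c$ be a centroid of $Q$, that is, a vertex whose removal leaves components of size at most $|Q|/2$. Put $Z=\{r,b,c,\operatorname{lca}(b,c)\}$ and join every ancestor--descendant pair in $Z$.

The set $Z$ is closed under lowest common ancestors. So for each component $Q'$ of $Q-Z$, at most one vertex of $Z$ has its parent in $Q'$: the lowest common ancestor of two such vertices would lie in $Q'$. Mark that parent if it exists, and otherwise any vertex of $Q'$. Then recurse on $Q'$. Each vertex belongs to exactly one set $Z$, so it receives at most three new edges.

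Consider an upward path in $Q$. If it avoids $Z$, it lies in one component. Otherwise let $z$ and $z'$ be its first and last vertices in $Z$. At most three steps suffice to enter $z$, jump to $z'$ and leave $z'$. What remains is a part before $z$, which ends at the root of its component, and a part after $z'$, which starts at the marked vertex of its component. Either part may be empty.

Call a path \emph{anchored} if it ends at the root or starts at the marked vertex. An anchored path in $Q$ has an endpoint in $Z$, so it leaves at most one nonempty part, which is again anchored. By induction it needs at most $3\log_2|Q|$ steps. A general path either lies in one component, where induction applies, or needs at most three steps and two anchored parts. In both cases $6\log_2|Q|$ steps suffice.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hops}]
Apply Lemma~\ref{lem:tree} to $T$. The walk in Section~\ref{sec:stretch} consists of two ancestor--descendant paths and at most one further edge. Shortcutting the two paths gives the bound on the number of edges and does not increase the length.

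By \eqref{eq:climb}, a new edge with upper endpoint $y$ has length less than $2^{h(y)+1}$. Some point has $h(x)=\ell-1$, so $2^\ell\le2S$. The new edges therefore have total length at most $6(S+2^\ell)\le18S$, and \eqref{eq:S} finishes the proof.
\end{proof}

\end{document}
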